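\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\Hec}{\mathrm{Hec}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
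\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Algebraic curves, discrete horocycles and\\ joint equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vp_1,\dots,\vp_r$ be non-constant functions on a curve $C$ over $\Q$, and let $p$ be a prime of good reduction. We prove that the tuples $\big((\vp_j(P)+\sqrt{-1})/q\big)_{j}$, for $P\in C(\Z/q\Z)$, equidistribute on the $r$-th power of the modular surface as $\ord_p(q)\to\infty$, unless two of the functions differ by a M\"obius transformation over $\Q$. The prime-to-$p$ part of $q$ may have any size and any number of prime factors. For such moduli this answers a question of Blomer and Michel. The case of prime moduli remains open.

For $q=p^n$ we also treat varying polynomials, entire divergent geodesics, and short progressions. The proofs rest on the rigidity of $p$-adic unipotent flows, which replaces the multiplicative symmetry needed in earlier work.
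\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A residue class $a$ modulo $q$ determines a plane lattice, formed by the pairs $(c,e)$ with $e\equiv ac \pmod q$. The shape of this lattice is the point $(a+\sqrt{-1})/q$ of the modular surface. It governs the representations of $a$ by fractions with numerator and denominator of size $\sqrt q$. These $q$ points form a \emph{discrete horocycle}, and they equidistribute as $q\to\infty$. If several residues are tied together by polynomial equations, one may ask whether their lattices retain any trace of the equations.

Blomer and Michel \cite{BM} studied the pairs $(a,ba)$ for prime $q$, and Assing \cite{As} extended their work to composite moduli. Einsiedler, Lindenstrauss and Michel proved the joint equidistribution of the monomial pairs $(a^k,ba^l)$ for prime $q$ (see \cite[Rem.~1.9]{BM}). These families are preserved when $a$ is multiplied by a small prime. This yields a diagonalisable action of higher rank, and so gives access to the joinings theorem of \cite{EL}. Blomer and Michel \cite[Rem.~1.9]{BM} ask what happens for more general algebraic equations. Already the pairs $(a,a^2+a^3)$ have no such symmetry.

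We answer their question for every curve and any number of coordinates, provided that the modulus is divisible by a large power of a fixed prime. The cases in question are marked by $*$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
equations & $q$ prime & $\ord_p(q)\to\infty$\\ \hline
monomial & Einsiedler--Lindenstrauss--Michel & $*$\\ \hline
general & open & $*$\\ \hline
\end{tabular}
\end{center}

\subsection{Main results}

\subsubsection{Setting}\label{ss:set}
Let $X=\SL_2(\Z)\bs\SL_2(\R)$, with invariant probability measure $\mu_X$. We identify the class of $g$ with the lattice $\Z^2g$ of row vectors. Put
\[
\bu(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
[x,y]=\SL_2(\Z)\bu(x)\ba(y)\in X .
\]
The point $[x,y]$ lies over $x+y\sqrt{-1}$. For $a\in\Z/q\Z$, put
\[
\Lambda_q(a)=[a/q,1/q]=q^{-1/2}\{(c,e)\in\Z^2 \mid e\equiv ac \bmod q\}.
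\]

Let $C$ be a smooth affine scheme of relative dimension one over $\Z[1/N]$, with geometrically irreducible generic fibre. Let $\vp_1,\dots,\vp_r$ be regular functions on $C$ which are non-constant on the generic fibre. We call $q\geq1$ \emph{admissible} if $(q,N)=1$ and $C(\Z/q\Z)\neq\emptyset$. The question is then:
\begin{equation}\label{Q}\tag{Q}
\text{Do the tuples $\big(\Lambda_q(\vp_j(P))\big)_{1\le j\le r}$, for $P\in C(\Z/q\Z)$, equidistribute in $X^r$?}
\end{equation}

Say that two non-constant functions $\vp,\psi$ are \emph{related} over a field $k$ if $1,\vp,\psi,\vp\psi$ are linearly dependent over $k$. Equivalently,
\[
(\kappa\vp+\delta)\psi=\alpha\vp+\beta\quad\text{for some }\sm{\alpha}{\beta}{\kappa}{\delta}\in\GL_2(k),
\]
since a relation with determinant zero would force $\vp$ or $\psi$ to be constant.

\subsubsection{Joint equidistribution}
A relation over $\Q$ turns out to be the only obstruction.

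\begin{thm}\label{thmA}
Let $p\nmid N$ be a prime.
\begin{itemize}
\item[(a)] Suppose that no two of the $\vp_j$ are related over $\Q$. Then for any $F\in C_c(X^r)$ and $\ve>0$ there exists $n_0$ such that
\[
\Big|\frac{1}{\#C(\Z/q\Z)}\sum_{P\in C(\Z/q\Z)}F\big(\Lambda_q(\vp_1(P)),\dots,\Lambda_q(\vp_r(P))\big)-\int_{X^r}F\,d\mu_X^{r}\Big|<\ve
\]
for every admissible $q$ divisible by $p^{n_0}$.
\item[(b)] If two of the $\vp_j$ are related over $\Q$, then the tuples lie in a closed null subset of $X^r$ independent of $q$.
\end{itemize}
\end{thm}

For example, part (a) applies to the pairs $(a,a^2+a^3)$ and the moduli $2^n\ell$, where $\ell$ is a prime and $n\to\infty$ as slowly as one likes in terms of $\ell$.

As an application, we count the points of a curve whose coordinates are fractions of square root size.

\begin{cor}\label{corA}
Under the hypothesis of Theorem~\ref{thmA}(a), suppose that $p$ is admissible and let $q=p^n$. Let $B_1,\dots,B_r\subset\R^2$ be bounded sets with boundary of area zero. Let $N_q$ be the number of choices of a point $P\in C(\Z/q\Z)$ together with pairs of coprime integers $(c_j,e_j)\in\sqrt q\,B_j$ such that $e_j\equiv c_j\vp_j(P)\pmod q$ for $1\le j\le r$. Then
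\[
\lim_{n\to\infty}\frac{N_q}{\#C(\Z/q\Z)}=\prod_{j=1}^r\frac{6}{\pi^2}\cdot\frac{p}{p+1}\cdot\mathrm{area}(B_j).
\]
\end{cor}

\subsubsection{Prime power moduli}
In the next three theorems $q=p^n$, where $p$ is any fixed prime and $n\to\infty$.

First we let the equations vary with $q$. For $\vp,\psi\in\Z_p[T]$, let $s_q(\vp,\psi)$ be the least value of $\max(|\alpha|,|\beta|,|\kappa|,|\delta|)$ over the integers with $\alpha\delta\neq\beta\kappa$ and
\[
(\kappa\vp+\delta)\psi\equiv\alpha\vp+\beta \pmod{q\Z_p[T]} .
\]

\begin{thm}\label{thmB}
Let $\vp_1,\dots,\vp_r\in\Z_p[T]$ be polynomials depending on $n$, of bounded degree and non-constant modulo $p$. The tuples $(\Lambda_q(\vp_j(a)))_j$, for $a\in\Z/q\Z$, equidistribute in $X^r$ if and only if $s_q(\vp_i,\vp_j)\to\infty$ for all $i\neq j$.
\end{thm}

For $\vp_j=b_jT$ this is the unipotent mixing problem of \cite{BM} for these moduli, with any number of factors.

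Next we vary the heights. Let $\Z_p\langle T\rangle$ be the ring of power series over $\Z_p$ whose coefficients tend to zero. For $\vp$ in this ring and $a\in\Z/q\Z$, the value $\vp(a)\in\Z/q\Z$ is well defined.

\begin{thm}\label{thmC}
Let $\vp_1,\dots,\vp_r\in\Z_p\langle T\rangle$ be fixed and non-constant. Suppose that for each $i\neq j$, either $\vp_i,\vp_j$ are not related over $\Q_p$, or $\vp_j=\eta\vp_i$ with $\eta\in\Q_p\setminus\Q$. Let $y_j=y_j(n)$ satisfy $y_j\to0$ and $q^2y_j\to\infty$. Then the tuples $([\vp_j(a)/q,y_j])_j$, for $a\in\Z/q\Z$, equidistribute in $X^r$.
\end{thm}

The geodesic $t\mapsto[a/q,e^{-t}]$, for $0\le t\le 2\log q$, encodes the continued fraction of $a/q$. For almost all $a$, the $r$ geodesics attached to the fractions $\vp_j(a)/q$ are independent:

\begin{cor}\label{corC}
For $\vp_j$ as in Theorem~\ref{thmC} and $F\in C_c(X^r)$, we have
\[
\lim_{n\to\infty}\frac1q\sum_{a\bmod q}\Big|\frac{1}{2\log q}\int_0^{2\log q}F\big(([\vp_j(a)/q,e^{-t}])_j\big)\,dt-\int_{X^r}F\,d\mu_X^r\Big|=0 .
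\]
\end{cor}

\begin{remark}\label{rm:FW}
For odd $p$ one may take $\vp_j=\eta_jT$, where the $\eta_j$ represent the roots of unity of $\Z_p$ up to sign. The corollary is then an analogue for continued fractions of the normality of base $p$ digits used by Ferrero and Washington \cite{FW}. For digits, the linear relations among the $\eta_j$ obstruct independence. Here they play no role.
\end{remark}

Finally we confine $a$ to a progression. Write $S\vp=\vp'''/\vp'-\frac32(\vp''/\vp')^2$ for the Schwarzian derivative.

\begin{thm}\label{thmD}
Fix $\vp_1,\dots,\vp_r\in\Z_p\langle T\rangle$ and $a_0\in\Z_p$. Suppose that the $\vp_j'(a_0)$ are non-zero and the $S\vp_j(a_0)$ are pairwise distinct. If $k=k(n)\ge0$ satisfies $n-3k\to\infty$, then the tuples $(\Lambda_q(\vp_j(a)))_j$, for $a\in\Z/q\Z$ with $a\equiv a_0\pmod{p^k}$, equidistribute in $X^r$.
\end{thm}

The constant $3$ is optimal: for $(\vp_1,\vp_2)=(T,T+T^3)$ and $a_0=0$, the two lattices coincide once $3k\geq n$.

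\subsubsection{Relation to prior work}
For a single coordinate and prime $q$, polynomially parametrised horocycles were treated by Fouvry, Kowalski and Michel \cite{FKM}. Einsiedler, Luethi and Shah \cite{ELS} consider monomial points on one horocycle jointly with points on a torus, under a congruence condition on $q$. The case $r=1$, $\vp_1=T$ of Corollary~\ref{corC} goes back to David and Shapira \cite{DS}, who allow all moduli. For CM points, the analogue of the pairs $(a,ba)$ is the mixing conjecture of Michel and Venkatesh, a proof of which has just been announced by K.-S.~Kim \cite{Ki}. We know of no earlier result on \eqref{Q} with $r\ge2$ for a curve without multiplicative symmetry, along any sequence of moduli.

Several ideas below are borrowed. Vatsal \cite{Va} and Cornut--Vatsal \cite{CV} used $p$-adic unipotent flows to separate Galois translates of CM points of $p$-power conductor. Unipotent invariance of an expanding curve along its tangent directions is the starting point of Shah's work \cite{Sh} over the reals, which L.~Yang \cite{Ya} extended to products of rank one groups. Lemma~\ref{lm:avoid} is an instance of the linearisation method of Dani and Margulis \cite{DM}, with sublevel estimates as in \cite{KT}. The use of the Chinese remainder theorem in \S\ref{ss:gen} is in the spirit of \cite{KS}.

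\subsection{Strategy}

\subsubsection{Unipotent invariance}
Let $p^n$ exactly divide $q$. We freeze $P$ modulo $q/p^n$ and let it move in a residue disc at $p$, with parameter $b\in\Z_p$. The resulting tuples lift to an arc in $Y^r$, where
\[
Y=\SL_2(\Z[1/p])\bs\big(\SL_2(\R)\times\SL_2(\Q_p)\big).
\]
For fixed $h\in\Q_p$, replacing $b$ by $b+p^nh$ moves the $j$-th coordinate by a $p$-adic unipotent matrix, at a speed given by the derivative of $\vp_j$. Hence every limit measure is an average of measures invariant under unipotent flows. By measure rigidity, it remains to exclude components coming from the cusp and from Hecke correspondences.

\subsubsection{Hecke correspondences}
If an arc spends a positive proportion of its time near a Hecke correspondence, then one rational matrix links two of its coordinates along the whole arc (Lemma~\ref{lm:avoid}). An entry of the linking matrix is a combination of $1,\vp_i,\vp_j,\vp_i\vp_j$, which is how M\"obius relations appear. The estimate is uniform in the real component of the arc. For this reason we need no information on the joint distribution modulo $q/p^n$.

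\subsubsection{The cusp}
This is a problem about one coordinate at a time. For $q=p^n$ an elementary count suffices. In general the values of $\vp_j$ may fill a vanishing proportion of $\Z/q\Z$, as happens for squares when $q$ has many prime factors. We then factor $q=q_1q_2$ with $q_2$ a small power of $q$, and apply the spectral gap of Hecke operators at each factor (Proposition~\ref{prop:tight}).

\subsection{Organisation}
Section~\ref{s:arcs} introduces arcs and links. Section~\ref{s:crit} proves an equidistribution criterion with two hypotheses. The one concerning the cusp is the subject of section~\ref{s:cusp}. Section~\ref{s:proofs} checks the other one and deduces the main results.

\subsection{Vistas}
Our method says nothing about \eqref{Q} for prime, or even square-free, moduli. It also gives no rate of convergence. A good rate in Theorem~\ref{thmC} should lead to a joint version of the central limit theorems for a fixed denominator in \cite{KL}. In the setting of Remark~\ref{rm:FW}, the independence of the modular symbols at $\eta_ja/q$ modulo a prime would bear on cyclotomic $\mu$-invariants. It does not follow from our results.

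\subsection{Notation}
The symbol $\|\cdot\|$ denotes the largest absolute value of an entry of a vector or matrix over $\R$ or $\Q_p$. We write $\vol$ for the Haar probability measure on $\Z_p$, and a \emph{ball} is a coset of some $p^k\Z_p$ in $\Z_p$. For $s\in\Q_p$, let $\{s\}\in\Z[1/p]\cap[0,1)$ be defined by $s-\{s\}\in\Z_p$. For $x\in\R$, let $\langle x\rangle$ be the distance to the nearest integer. The numbers of prime factors and of divisors of $q$ are $\omega(q)$ and $\tau(q)$.

\section{Arcs on an $S$-arithmetic quotient}\label{s:arcs}
Here we lift discrete horocycles to a space which carries a $p$-adic unipotent flow.

\subsection{Set-up}
Fix a prime $p$. Put $G=\SL_2(\R)\times\SL_2(\Q_p)$, $\Gamma=\SL_2(\Z[1/p])$ and $Y=\Gamma\bs G$. Let $\mu_Y$ be the invariant probability measure. We write $g=(g_\infty,g_p)$ for elements of $G$.

Every point of $Y$ has a representative with $g_p\in\SL_2(\Z_p)$. Sending it to $\SL_2(\Z)g_\infty$ defines a proper map $\pi:Y\to X$ with $\pi_*\mu_Y=\mu_X$. For $\xi\in\R$, $y>0$ and $s\in\Q_p$, left multiplication by $\bu(\{s\})\in\Gamma$ gives
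\begin{equation}\label{eq:lift}
\Gamma\big(\bu(\xi)\ba(y),\bu(-s)\big)=\Gamma\big(\bu(\xi+\{s\})\ba(y),\bu(\{s\}-s)\big).
\end{equation}
So $\pi$ maps this point to $[\xi+\{s\},y]$.

\subsection{Power series}
For $f\in\Q_p\langle T\rangle=\Z_p\langle T\rangle[1/p]$, let $\|f\|$ be the largest absolute value of a coefficient. For a ball $B=b_0+p^k\Z_p$, put $\|f\|_B=\|f(b_0+p^kT)\|$. This bounds $|f|_p$ on $B$, is monotone in $B$, and tends to $|f(b)|_p$ as $B$ shrinks to $b$. For a matrix of power series we take the maximum over its entries. If $f\ne0$, let $Z(f)$ be the number of its zeros in the closed unit disc of $\C_p$, counted with multiplicity.

\begin{lem}\label{lm:good}\
\begin{itemize}
\item[(i)] Let $d\geq1$ and $Z(f)\le d$. For any ball $B$ and $t>0$, we have
\[
\vol\{b\in B \mid |f(b)|_p\le t\|f\|_B\}\le d\,t^{1/d}\,\vol(B).
\]
\item[(ii)] The function $Z$ is bounded on the non-zero elements of any finite dimensional subspace of $\Q_p\langle T\rangle$.
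\end{itemize}
\end{lem}
\begin{proof}
(i) We may assume $B=\Z_p$ and $t<1$. By Weierstrass preparation, $|f(b)|_p=\|f\|\prod_\zeta|b-\zeta|_p$, the product being over the zeros. So each $b$ in the set lies within $t^{1/d}$ of a zero. A disc of radius $\rho$ in $\C_p$ meets $\Z_p$ in volume at most $\rho$.

(ii) If $\|f\|=1$, then $Z(f)$ is the degree of $f$ modulo $p$. This is locally constant on the unit sphere of the subspace, which is compact.
\end{proof}

\subsection{Arcs and links}

\begin{defn}
An \emph{arc of depth $n$} consists of $g_1,\dots,g_r\in\SL_2(\R)$ and $\psi_1,\dots,\psi_r\in\Z_p\langle T\rangle$. Its \emph{measure} is the image of $\vol$ under the map
\[
z=(z_1,\dots,z_r):\Z_p\to Y^r,\qquad z_j(b)=\Gamma\big(g_j,\bu(-\psi_j(b)/p^n)\big).
\]
The arc is \emph{$d$-regular} if for all $i,j$ we have $\|\psi_j'\|\ge1/d$, $Z(\psi_j')\le d$, and $Z(f)\le d$ for every non-zero $f$ in the $\Q_p$-span of $1,\psi_i,\psi_j,\psi_i\psi_j$.
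\end{defn}

For a $d$-regular arc, Lemma~\ref{lm:good}(i) gives
\begin{equation}\label{eq:slope}
\vol\{b\mid |\psi_j'(b)|_p\le t\}\le d\,(dt)^{1/d}.
\end{equation}

\begin{lem}\label{lm:push}
For a $d$-regular arc and an open set $E\subset\Z_p$, we have $\vol(\psi_j^{-1}(E))\ll_d\vol(E)^{1/(2d)}$.
\end{lem}
\begin{proof}
The map $\psi_j$ is at most $d$-to-one. By the change of variables formula, the part of $\psi_j^{-1}(E)$ on which $|\psi_j'|_p>t$ has volume at most $d\,\vol(E)/t$. Combine this with \eqref{eq:slope}, for $t=\vol(E)^{1/2}$.
\end{proof}

Fix an arc and indices $i\neq j$, and put $x_i=\psi_i/p^n$, $x_j=\psi_j/p^n$. To a rational matrix $\gamma=\sm{\alpha}{\beta}{\kappa}{\delta}$ we attach the matrix of power series
\begin{equation}\label{eq:W}
W_\gamma=\bu(x_j)\,\gamma\,\bu(-x_i)=
\begin{pmatrix}\alpha+\kappa x_j&\beta-\alpha x_i+\delta x_j-\kappa x_ix_j\\ \kappa&\delta-\kappa x_i\end{pmatrix}.
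\end{equation}

\begin{defn}
Let $D$ be a non-zero integer and $R\geq1$. A \emph{$(D,R)$-link} between $i$ and $j$ is a matrix $\gamma\in M_2(\Z[1/p])$ such that
\[
\det\gamma=D,\qquad\|g_j^{-1}\gamma g_i\|\le R,\qquad\|W_\gamma\|\le R .
\]
\end{defn}

\section{An equidistribution criterion}\label{s:crit}
The aim of this section is Theorem~\ref{thm:crit}, from which all the equidistribution statements of the introduction will be derived.

\subsection{Main result}
For $R\ge1$ and $\ve\ge0$, let $\Cusp(R,\ve)$ be the set of $\Gamma g\in Y$ for which some non-zero row vector $v\in\Z[1/p]^2$ satisfies
\[
\|vg_\infty\|<R,\qquad\|vg_p\|\le R,\qquad|(vg_p)_1|_p\le\ve .
\]
Here the subscript $1$ denotes the first coordinate. The set is open if $\ve>0$.

\begin{thm}\label{thm:crit}
Fix $d$. Let $(\nu_s)_{s\ge1}$ be probability measures on $Y^r$ such that $\nu_s$ is a finite convex combination of the measures of $d$-regular arcs of depth $n_s$, where $n_s\to\infty$. Suppose the following.
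\begin{itemize}
\item[(H1)] For all $j$ and $R$, we have $\lim_{\ve\to0}\limsup_{s\to\infty}\nu_s\{z\mid z_j\in\Cusp(R,\ve)\}=0$.
\item[(H2)] For all $D$ and $R$, if $s$ is large enough then no arc occurring in $\nu_s$ has a $(D,R)$-link.
\end{itemize}
Then $\nu_s$ converges weakly to $\mu_Y^r$.
\end{thm}

It suffices to check the hypotheses when $R$ is a power of $p$.

\subsection{Key tools}

\subsubsection{Measure rigidity}
We use the measure classification of Ratner \cite{Ra} and Margulis--Tomanov \cite{MT}, in the arithmetic form due to Tomanov \cite[Thm.~2]{To}. For the group $\SL_2^r$ it gives the following.

\begin{thm}\label{thm:To}
Let $U$ be a one-parameter unipotent subgroup of $\SL_2(\Q_p)^r$, and $\lambda$ a $U$-invariant ergodic probability measure on $Y^r$. Then there exist a connected $\Q$-subgroup $\mathbf L\subset\SL_2^r$, a finite index subgroup $L$ of $\mathbf L(\R)\times\mathbf L(\Q_p)$ and $h\in G^r$ such that $hUh^{-1}\subset L$, and $\lambda$ is $h^{-1}Lh$-invariant and concentrated on the image of $Lh$ in $Y^r$.
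\end{thm}

Let $i\ne j$ and let $D$ be a non-zero integer. Define $\Hec_{ij}(D,R,\ve)$ to be the set of $(\Gamma h_1,\dots,\Gamma h_r)\in Y^r$ for which there exists $\gamma\in M_2(\Z[1/p])$ of determinant $D$ such that $w=h_j^{-1}\gamma h_i$ satisfies
\[
\|w_\infty\|<R,\qquad\|w_p\|\le R,\qquad|(w_p)_{21}|_p\le\ve .
\]
This does not depend on the choice of representatives, and the set is open if $\ve>0$.

For $c\in\Q_p^r$ and $t\in\Q_p$, put $\bu_c(t)=(\bu(c_1t),\dots,\bu(c_rt))\in\SL_2(\Q_p)^r$.

\begin{cor}\label{cor:To}
Suppose that $c_1\cdots c_r\neq0$, and let $\lambda\neq\mu_Y^r$ be a $\bu_c(\Q_p)$-invariant ergodic probability measure on $Y^r$. Then $\lambda$ is concentrated on the union of the sets $\{z_j\in\Cusp(R,0)\}$ and $\Hec_{ij}(D,R,0)$, taken over all indices and all integers $D\ne0$, $R\ge1$.
\end{cor}
\begin{proof}
Let $\mathbf L$ be as in Theorem~\ref{thm:To}. Since $G^r$ has no proper subgroup of finite index, we have $\mathbf L\ne\SL_2^r$. Moreover, $\lambda$-almost every point has a representative $h=(h_j)$ with $h_p\bu_c(\Q_p)h_p^{-1}\subset\mathbf L(\Q_p)$.

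Suppose that the $j$-th projection of $\mathbf L$ is a proper subgroup of $\SL_2$. It is then connected and solvable, so its unipotent elements form a $\Q$-subgroup. This subgroup fixes a non-zero row vector $v\in\Z^2$. Hence $vh_{j,p}$ is fixed by $\bu(\Q_p)$, that is, $(vh_{j,p})_1=0$.

Suppose instead that all the projections are surjective. A subalgebra of a product of simple Lie algebras which surjects onto each pair of factors is the whole product (cf.~\cite[\S5.2]{Ri}). So by Goursat's lemma there are $i\neq j$ such that the image of $\mathrm{Lie}(\mathbf L)$ in these two factors is the graph of an automorphism of $\mathfrak{sl}_2$ over $\Q$. This automorphism is conjugation by some $\gamma\in M_2(\Z)$ with $\det\gamma\ne0$. Conjugation by $h_{j,p}^{-1}\gamma h_{i,p}$ then multiplies $\sm0100$ by $c_j/c_i$. Thus $h_{j,p}^{-1}\gamma h_{i,p}$ is upper triangular.
\end{proof}

\subsubsection{Time spent near a Hecke correspondence}
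Let $\Exc(R,\ve)$ be the set of $\Gamma g\in Y$ for which there is a non-scalar $\xi\in M_2(\Z[1/p])$ such that $w=g^{-1}\xi g$ satisfies $\|w_\infty\|\le R$, $\|w_p\|\le R$ and $|(w_p)_{21}|_p\le\ve$.

\begin{lem}\label{lm:exc}
The set $\Exc(R,\ve)$ is closed, and $\mu_Y(\Exc(R,\ve))\to0$ as $\ve\to0$ with $R$ fixed.
\end{lem}
\begin{proof}
The ring $M_2(\Z[1/p])$ is discrete in $M_2(\R)\times M_2(\Q_p)$. So only finitely many $\xi$ can occur as $g$ ranges over a compact set. It follows that the sets are closed and decrease to $\Exc(R,0)$. For a non-scalar $\xi$, the matrices $g_p$ whose first column is an eigenvector of $\xi$ form a null set. Hence $\Exc(R,0)$ is null.
\end{proof}

\begin{lem}\label{lm:avoid}
Let $R'>R$ and $\ve>0$. For a $d$-regular arc with no $(D,R')$-link between $i$ and $j$, we have
\[
\vol\{b\mid z(b)\in\Hec_{ij}(D,R,\ve)\}\le 2\,\vol(E)+4pd\,(R/R')^{1/d},
\]
where $E=\{b\mid z_i(b)\in\Exc(2R'^2,R'\ve)\}$.
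\end{lem}
\begin{proof}
Let $\mathcal G$ be the set of $\gamma=\sm{\alpha}{\beta}{\kappa}{\delta}\in M_2(\Z[1/p])$ with $\det\gamma=D$, $\|g_j^{-1}\gamma g_i\|<R$ and $|\kappa|_p\le\ve$. By \eqref{eq:W}, the set to be bounded is the union over $\gamma\in\mathcal G$ of
\[
\Omega_\gamma=\{b\in\Z_p\mid\|W_\gamma(b)\|\le R\}.
\]
Let $\mathcal B_\gamma$ be the set of balls $B$ which are maximal subject to $\|W_\gamma\|_B\le R'$. These balls are disjoint and cover $\Omega_\gamma$. As $\gamma$ is not a $(D,R')$-link, none of them is $\Z_p$. Thus each $B\in\mathcal B_\gamma$ lies in a ball $B^+$ of $p$ times its volume, on which some entry $f$ of $W_\gamma$ has $\|f\|_{B^+}>R'$. Lemma~\ref{lm:good}(i) for $f$ and $B^+$ gives
\begin{equation}\label{eq:ball}
\vol(\Omega_\gamma\cap B)\le pd\,(R/R')^{1/d}\,\vol(B).
\end{equation}

We claim that a point $b\notin E$ lies in a ball of $\mathcal B_\gamma$ for at most two elements $\gamma\in\mathcal G$. Let $\gamma,\gamma'$ be two such elements. Put $h_i=(g_i,\bu(-x_i(b)))$, define $h_j$ likewise, and put $w=h_j^{-1}\gamma h_i$ and $w'=h_j^{-1}\gamma'h_i$. Both $w$ and $w'$ have norm at most $R'$ at each place, and their lower left entries at $p$ have absolute value at most $\ve$. Denoting the adjugate by $\iota$, we have
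\[
h_i^{-1}(\gamma^\iota\gamma')h_i=w^\iota w'.
\]
This matrix has norm at most $2R'^2$ at each place, and its lower left entry at $p$ has absolute value at most $R'\ve$. Since $b\notin E$, the matrix $\gamma^\iota\gamma'$ is scalar. Comparing determinants, we find $\gamma'=\pm\gamma$, as claimed.

Call a ball $B$ \emph{heavy} if $\vol(B\cap E)\ge\frac12\vol(B)$, and \emph{light} otherwise. The union of all heavy balls is the disjoint union of the maximal ones, so it has volume at most $2\,\vol(E)$. For the light balls, the claim gives
\[
\sum_{\gamma\in\mathcal G}\ \sum_{B\in\mathcal B_\gamma\text{ light}}\vol(B)\le2\sum_{\gamma\in\mathcal G}\sum_{B\in\mathcal B_\gamma}\vol(B\setminus E)\le4 .
\]
Summing \eqref{eq:ball} over these balls proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

\subsubsection*{Step 1: tightness}
Let $g_p\in\SL_2(\Z_p)$, and let $v\in\Z^2$ be non-zero with $\|vg_\infty\|<p^{-m}$. The vector $p^mv$ shows that $\Gamma g\in\Cusp(1,p^{-m})$. By Mahler's criterion, the complement of $\Cusp(1,p^{-m})$ is therefore compact. So (H1) implies that the sequence $(\nu_s)$ is tight, and it suffices to identify its limit points.

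Define $\tilde\nu_s$ on $Y^r\times\Z_p^r$ in the same way as $\nu_s$, but using the maps
\[
b\mapsto(z(b),c(b)),\qquad c(b)=(\psi_1'(b),\dots,\psi_r'(b)).
\]
Passing to a subsequence, we may assume that $\tilde\nu_s$ converges to a probability measure $\tilde\nu$. Let $\nu$ be its projection to $Y^r$. By \eqref{eq:slope}, we have $c_1\cdots c_r\ne0$ almost everywhere for $\tilde\nu$.

\subsubsection*{Step 2: invariance}
Fix $t\in\Q_p$, and let the depth $n$ be so large that $p^nt\in\Z_p$. Translation by $-p^nt$ preserves $\vol$. Taylor expansion gives
\[
\frac{\psi_j(b-p^nt)}{p^n}\in\frac{\psi_j(b)}{p^n}-t\psi_j'(b)+p^nt^2\Z_p,\qquad
\psi_j'(b-p^nt)\in\psi_j'(b)+p^nt\Z_p .
\]
Both errors tend to zero uniformly as $n\to\infty$. Hence $\tilde\nu$ is invariant under $(z,c)\mapsto(z\,\bu_c(t),c)$.

Disintegrate $\tilde\nu$ over $c$. Almost every conditional measure is invariant under $\bu_c(t)$ for a countable dense set of $t$, and hence for all $t$. Taking ergodic decompositions, we see that $\nu$ is an average of measures which either equal $\mu_Y^r$ or are as in Corollary~\ref{cor:To}. It thus remains to show that the sets in that corollary are $\nu$-null.

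\subsubsection*{Step 3: the cusp}
The set $\Cusp(R,0)$ lies in the open set $\Cusp(R,\ve)$ for every $\ve>0$. So (H1) gives $\nu\{z_j\in\Cusp(R,0)\}=0$. This proves the theorem for $r=1$. For general $r$, it follows that every marginal of $\nu_s$ converges to $\mu_Y$.

\subsubsection*{Step 4: Hecke correspondences}
Fix $D$, $R<R'$ and $\ve>0$. By (H2), Lemma~\ref{lm:avoid} applies to all the arcs of $\nu_s$ once $s$ is large. We average it over these arcs and let $s\to\infty$. Since $\Hec_{ij}(D,R,\ve)$ is open and $\Exc(2R'^2,R'\ve)$ is closed, Step 3 yields
\[
\nu(\Hec_{ij}(D,R,0))\le2\,\mu_Y(\Exc(2R'^2,R'\ve))+4pd\,(R/R')^{1/d}.
\]
Let first $\ve\to0$, using Lemma~\ref{lm:exc}, and then $R'\to\infty$. We get $\nu(\Hec_{ij}(D,R,0))=0$. \qed

\section{Excursions to the cusp}\label{s:cusp}
We now turn to (H1). Proposition~\ref{prop:cusp} deals with prime power moduli, and Proposition~\ref{prop:tight} with arbitrary ones.

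\subsection{Prime power moduli}

\begin{lem}\label{lm:cusp}
Let $R\ge1$ be a power of $p$ and $m\ge0$. Suppose that the point \eqref{eq:lift} lies in $\Cusp(R,p^{-m})$, and let $x\equiv\xi+\{s\}\pmod 1$. Then there is a non-zero pair $(c,e)\in p^m\Z\times R^{-1}\Z$ with
\[
|c|<R/\sqrt y,\qquad|cx+e|<R\sqrt y .
\]
\end{lem}
\begin{proof}
Use the representative $g$ on the right of \eqref{eq:lift}. For $v=(c,e)$ and $x=\xi+\{s\}$, we have $vg_\infty=(c\sqrt y,(cx+e)/\sqrt y)$. Since $g_p\in\bu(\Z_p)$, we also have $\|vg_p\|=\max(|c|_p,|e|_p)$ and $(vg_p)_1=c$. A change of $x$ by an integer is absorbed by $e$.
\end{proof}

\begin{prop}\label{prop:cusp}
Consider a $d$-regular arc of depth $n$ with $g_j=\bu(\xi)\ba(y)$. Let $R\geq1$ be a power of $p$ such that $y\le R^{-4}$. Then
\[
\vol\{b\mid z_j(b)\in\Cusp(R,p^{-m})\}\ll_d\Big(\frac{R^3}{p^m}+\frac{R^2\,n_\xi}{p^n\sqrt y}\Big)^{1/(2d)},
\]
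where $n_\xi=1$ if $\xi=0$, and $n_\xi=n+1$ otherwise.
\end{prop}
\begin{proof}
As $y\le R^{-4}$, the pair in Lemma~\ref{lm:cusp} has $c\ne0$. So for $b$ in the set, $x=\xi+\{\psi_j(b)/p^n\}$ satisfies
\begin{equation}\label{eq:event}
\langle Rcx\rangle<R^2\sqrt y\quad\text{for some $c\in p^m\Z$ with $0<c<R/\sqrt y$.}
\end{equation}
By Lemma~\ref{lm:push}, it suffices to bound the probability of \eqref{eq:event} for $x$ uniformly distributed on $\xi+p^{-n}\Z/\Z$. There are at most $Rp^{-m}/\sqrt y$ values of $c$. Put $M=R^2/\sqrt y$.

For a given $c$, the point $Rcx$ is uniformly distributed on a coset of the subgroup of $\R/\Z$ of order $p^n/\gcd(Rc,p^n)$. So the inequality in \eqref{eq:event} holds with probability at most $2R^2\sqrt y+\gcd(Rc,p^n)/p^n$. Since $\sum_{0<k<M}\gcd(k,p^n)\le(n+1)M$, the general bound follows.

If $\xi=0$, the coset is a subgroup, and $0<\langle Rcx\rangle<R^2\sqrt y$ holds with probability at most $2R^2\sqrt y$. If $\langle Rcx\rangle=0$ for some $c$, then $x$ has order less than $M$ in the cyclic $p$-group $p^{-n}\Z/\Z$. This happens with probability at most $M/p^n$.
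\end{proof}

\subsection{Arbitrary moduli}\label{ss:gen}
Let $C$ be as in \S\ref{ss:set}, and let $\vp$ be one of the $\vp_j$. For admissible $q$, let $\sigma_q$ be the law of $\Lambda_q(\vp(P))$ when $P$ is uniformly distributed on $C(\Z/q\Z)$.

\begin{prop}\label{prop:tight}
The family $(\sigma_q)$, indexed by all admissible $q$, is tight on $X$.
\end{prop}

The proof needs two preliminaries.

\subsubsection{Values of $\vp$}
For $x\in\Z/q\Z$, put $\rho_q(x)=q\cdot\Prob(\vp(P)=x)$.

\begin{lem}\label{lm:dens}
There exist $K\ge1$ and $\theta>0$ such that for all admissible $q$ and all $M\geq1$,
\[
\Prob\big(\rho_q(\vp(P))>M\big)\le K^{\omega(q)}M^{-\theta}.
\]
\end{lem}
\begin{proof}
In this proof $d$ and the implied constants depend only on $C$ and $\vp$. Let $\ell$ be an admissible prime. By smoothness, each residue disc of $C(\Z_\ell)$ has a parameter $t\in\ell\Z_\ell$ in which $\vp$ is an element of $\Z_\ell[\![t]\!]$. The uniform measures on the sets $C(\Z/\ell^k\Z)$ are the images of the measure on $C(\Z_\ell)$ given on each disc by $(\ell/\#C(\F_\ell))\,|dt|$. By the Weil bound, $\ell/\#C(\F_\ell)\ll1$.

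We claim that for $d$ large enough and $0<\eta<1$,
\[
\Prob(|d\vp/dt|_\ell\le\eta)\ll\eta^{1/d}.
\]
Indeed, for all but finitely many $\ell$ the differential $d\vp$ is non-zero modulo $\ell$ and has at most $d$ zeros, counted with multiplicity. Weierstrass preparation then gives $|d\vp/dt|_\ell=\prod_\zeta|t-\zeta|_\ell$ on each disc, with at most $d$ factors over all the discs together. The claim follows as in Lemma~\ref{lm:good}(i). For the remaining primes, apply that lemma on each disc.

Enlarging $d$, we may assume that $\vp$ is at most $d$-to-one on $C(\Z_\ell)$ for every $\ell$. As in Lemma~\ref{lm:push}, we obtain $\Prob(\vp(P)\in E)\ll\vol(E)^{1/(2d)}$ for open $E\subset\Z_\ell$. The set $E=\{\rho_{\ell^k}>M\}$ has volume at most $1/M$. Hence, for $\theta=1/(4d)$, the mean of $\rho_{\ell^k}(\vp(P))^\theta$ is at most a constant $K$. The mean of $\rho_q(\vp(P))^\theta$ is multiplicative in $q$ by the Chinese remainder theorem, and Markov's inequality applies.
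\end{proof}

\subsubsection{Hecke operators}
Put $X(l)=\Gamma(l)\bs\SL_2(\R)$, with its invariant probability measure. For $m$ prime to $l$, consider the primitive matrices $h\in M_2(\Z)$ with $\det h=m$ and $h\equiv\sm100m\pmod l$. They fall into $m\prod_{\ell|m}(1+1/\ell)$ cosets $\Gamma(l)h$. For a function $f$ on $X(l)$, let $T_mf(g)$ be the average of $f(m^{-1/2}hg)$ over these cosets.

\begin{fact}\label{fact:gap}
On the functions of mean zero in $L^2(X(l))$, the operator $T_m$ has norm $O(m^{-1/5})$, with an absolute implied constant.
\end{fact}

This is the standard consequence of the bound $\ell^{1/4}$ on Satake parameters for $\GL_2$ \cite{GJ}, which gives the norm bound $\tau(m)m^{-1/4}$ (cf.~\cite{COU}).

Fix a left invariant Riemannian metric on $\SL_2(\R)$. Let $f$ be a real function on $X(l)$ which is $A$-Lipschitz and bounded by $A$. Then so is $T_mf$. Put $\Delta=|T_mf(1)-\int f|$. We have $|T_mf-\int f|\ge\Delta/2$ on the ball of radius $\Delta/(2A)$ about $1$, whose measure is $\gg_A\Delta^3l^{-3}$. So Fact~\ref{fact:gap} gives $\Delta^5l^{-3}\ll_Am^{-2/5}$, that is,
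\begin{equation}\label{eq:point}
T_mf(1)=\int f+O_A\big(l^{3/5}m^{-2/25}\big).
\end{equation}

\subsubsection{Proof of Proposition~\ref{prop:tight}}
Consider functions $F=1-\chi$ with $\chi\in C_c^\infty(X)$ and $0\le\chi\le1$. Each $\sigma_q$ has finite support. So it suffices to show that $\limsup_{q\to\infty}\sigma_q(F)$ tends to $0$ with $\int F$. Implied constants may depend on $F$.

Let $q=q_1q_2$ with $(q_1,q_2)=1$ and $q_2\le q^{1/50}$. Write each $x\in\Z/q\Z$ as $x_1+q_1x_2$, with $x_1\in q_2\Z/q\Z$ and $x_2\in\Z/q_2\Z$. For $x=\vp(P)$, the variables $x_1$ and $x_2$ are independent. Up to relabelling, their laws are those of $\vp(P)$ modulo $q_1$ and modulo $q_2$. Put
\[
h(x_1)=q_1^{-1/2}\sm1{x_1}0{q_1},\qquad k(x_2)=q_2^{-1/2}\sm1{x_2}0{q_2},\qquad F_{x_2}(g)=F(k(x_2)g).
\]
Then $F(\Lambda_q(x))=F_{x_2}(h(x_1))$. The function $F_{x_2}$ is defined on $X(q_2)$ and has the same mean, bound and Lipschitz constant as $F$.

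The matrices $q_1^{1/2}h(x_1)$ lie in distinct cosets in the definition of $T_{q_1}$ on $X(q_2)$. So for $f\ge0$ as in \eqref{eq:point}, we have
\begin{equation}\label{eq:affine}
\frac1{q_1}\sum_{x_1}f(h(x_1))\le2^{\omega(q_1)}T_{q_1}f(1)\le2^{\omega(q_1)}\Big(\int f+O_A(q^{-1/20})\Big).
\end{equation}

Let $q^\flat$ be the product of those prime powers exactly dividing $q$ which are at most $q^{1/100}$.

\smallskip
\underline{Case I}. Suppose that $q^\flat\le q^{1/100}$.

Take $q_2=q^\flat$, so that $\omega(q_1)\le100$. For any $M\ge1$, Lemma~\ref{lm:dens} for $q_1$ and \eqref{eq:affine} for the functions $F_{x_2}$ give
\[
\sigma_q(F)\le K^{100}M^{-\theta}+2^{100}M\Big(\int F+O(q^{-1/20})\Big).
\]
This has the required form on taking $M=(\int F)^{-1/2}$.

\smallskip
\underline{Case II}. Suppose that $q^\flat>q^{1/100}$.

Multiplying together prime powers of $q^\flat$ one at a time, we can arrange that $q^{1/100}<q_2\le q^{1/50}$. We show that $\sigma_q(F^0)=o(1)$ for $F^0=F-\int F$.

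Put $M=q^{1/1000}$. For $i=1,2$, let $w_i$ be the law of $x_i$ with all atoms of mass greater than $M/q_i$ deleted. Since $K^{\omega(q)}=q^{o(1)}$, Lemma~\ref{lm:dens} shows that the deleted mass is $o(1)$. Hence
\[
\sigma_q(F^0)=\sum_{x_1}w_1(x_1)H(h(x_1))+o(1),\qquad H=\sum_{x_2}w_2(x_2)F^0_{x_2}.
\]

Let $e$ be the denominator of $t=(x_2'-x_2)/q_2$. Then $k(x_2')=\bu(t)k(x_2)$, and $e\,\bu(t)$ is a primitive integral matrix of determinant $e^2$. Substituting $g\mapsto k(x_2)^{-1}g$ and averaging over $\SL_2(\Z)$, we find
\[
\int_{X(q_2)}F^0_{x_2}F^0_{x_2'}=\int_XF^0\cdot T_{e^2}F^0\ll e^{-2/5}.
\]
For given $x_2$ and $e$ there are at most $e$ values of $x_2'$. Therefore
\[
\int H^2\ll\frac M{q_2}\sum_{e|q_2}e^{3/5}\le M\tau(q_2)q_2^{-2/5}\le q^{-3/1000+o(1)}.
\]
The function $H^2$ is bounded and Lipschitz, uniformly in $q$. By the Cauchy--Schwarz inequality and \eqref{eq:affine},
\[
\Big|\sum_{x_1}w_1(x_1)H(h(x_1))\Big|^2\le\frac M{q_1}\sum_{x_1}H(h(x_1))^2\ll q^{-1/1000+o(1)} .
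\]
This tends to zero, which completes the proof. \qed

\section{Joint equidistribution of discrete horocycles}\label{s:proofs}
It remains to write the measures of the introduction in terms of arcs, and to determine their links. In each case we prove equidistribution in $Y^r$ and apply $\pi$.

\subsection{Algebraic curves}

\begin{lem}\label{lm:nolink}
Let $\vp,\psi\in\Z_p\langle T\rangle$ be non-constant and not related over $\Q_p$. Given $D$ and $R$, there exists $n_0$ with the following property. No arc of depth $n\ge n_0$ with $(\psi_i,\psi_j)=(u\vp,u\psi)$ for some $u\in\Z_p^\times$ has a $(D,R)$-link between $i$ and $j$.
\end{lem}
\begin{proof}
The series $1,\vp,\psi,\vp\psi$ are linearly independent, and all norms on their span are equivalent. For a link, the upper right entry of \eqref{eq:W} therefore gives
\[
|\beta|_p\ll R,\qquad|\alpha|_p,\ |\delta|_p\ll Rp^{-n},\qquad|\kappa|_p\ll Rp^{-2n}.
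\]
So $|D|_p\ll R^2p^{-2n}$, which bounds $n$.
\end{proof}

\begin{lem}\label{lm:obs}
Let $\alpha,\beta,\kappa,\delta$ be integers with $\alpha\delta\ne\beta\kappa$. There is a closed null subset of $X^2$ which contains $(\Lambda_q(a),\Lambda_q(a'))$ whenever $(\kappa a+\delta)a'\equiv\alpha a+\beta\pmod q$.
\end{lem}
\begin{proof}
The invertible linear map $J(c,e)=(\kappa e+\delta c,\alpha e+\beta c)$ sends $\Lambda_q(a)$ into $\Lambda_q(a')$. The set of $(\Lambda,\Lambda')\in X^2$ with $J(\Lambda)\subset\Lambda'$ is closed. It has finite fibres over the first factor, and so it is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (b) follows from Lemma~\ref{lm:obs}. For part (a), it suffices to prove equidistribution along any sequence of admissible moduli $q=p^nq'$ with $p\nmid q'$ and $n\to\infty$.

On a residue disc of $C(\Z_p)$ with parameter $t=pT$, each $\vp_j$ becomes an element $\phi_j$ of $\Z_p\langle T\rangle$. The curve $C_{\Q_p}$ is integral and the disc is infinite, so restriction to the disc is injective on $\mathcal O(C)\otimes\Q_p$. Hence the $\phi_j$ are non-constant, and no two of them are related over $\Q_p$.

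For an integer $x$, the class of $x/q-\{x/q\}$ modulo $1$ depends only on $x$ modulo $q'$. Denote a representative by $\xi(x)$. To a point $P'\in C(\Z/q'\Z)$ and a residue disc we attach the arc of depth $n$ given by
\[
g_j=\bu\big(\xi(\vp_j(P'))\big)\ba(1/q),\qquad\psi_j=\phi_j/q' .
\]
Let $\nu_q$ be the average of the measures of these arcs. By \eqref{eq:lift} and the Chinese remainder theorem, the image of $\nu_q$ in $X^r$ is the law of the tuple in \eqref{Q}. There are finitely many discs and $q'\in\Z_p^\times$. So by Lemma~\ref{lm:good}(ii), all the arcs are $d$-regular for some fixed $d$. Lemma~\ref{lm:nolink} gives (H2).

We check (H1). Let $R$ be a power of $p$, let $m<n$, and put $q_0=q/p^m$. Suppose that the $j$-th coordinate of a point above $P\in C(\Z/q\Z)$ lies in $\Cusp(R,p^{-m})$. Let $(c,e)$ be as in Lemma~\ref{lm:cusp}, with $x=\vp_j(P)/q$ and $y=1/q$. Then $(Rc/p^m,Re)$ is a non-zero element of $\Z^2$, and
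\[
(Rc/p^m,Re)\,\bu(p^mx)\,\ba(1/q_0)=Rp^{-m/2}\big(c/\sqrt q,\ (cx+e)\sqrt q\big).
\]
Thus $\Lambda_{q_0}(\vp_j(P))$ has a non-zero vector of norm less than $R^2p^{-m/2}$. Since $p\mid q_0$ and $C$ is smooth, the reduction of $P$ modulo $q_0$ is uniformly distributed on $C(\Z/q_0\Z)$. By Proposition~\ref{prop:tight}, the probability of such a vector tends to $0$ as $m\to\infty$, uniformly in $q_0$. This is (H1), and Theorem~\ref{thm:crit} gives $\nu_q\to\mu_Y^r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
For $g\in G$ with $g_p\in\SL_2(\Z_p)$, let $F_j(\Gamma g)$ be the number of primitive $v\in\Z^2$ such that $vg_\infty\in B_j$ and $(vg_p)_1\in\Z_p^\times$. A plane lattice of covolume one has a bounded number of primitive vectors in a given bounded set. So $F_j$ is a bounded function on $Y$, and it is continuous almost everywhere. For Haar-random $g_p$, the condition at $p$ has probability $p/(p+1)$. Siegel's mean value formula then gives
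\[
\int_YF_j\,d\mu_Y=\frac6{\pi^2}\cdot\frac p{p+1}\cdot\mathrm{area}(B_j).
\]

Take $g=(\bu(x/q)\ba(1/q),\bu(s))$ with $x\in\Z$ and $s\in\Z_p$. For $v=(c,c')$ we have $vg_\infty=(c,e)/\sqrt q$, where $e=cx+c'q$. The vector $v$ is primitive with $p\nmid c$ if and only if $\gcd(c,e)=1$. Hence $N_q/\#C(\Z/q\Z)=\nu_q(F_1\otimes\dots\otimes F_r)$, and we let $n\to\infty$.
\end{proof}

\subsection{Prime power moduli}
From now on $q=p^n$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
If some $s_q(\vp_i,\vp_j)$ is bounded along a subsequence, then one matrix serves for infinitely many $n$. Lemma~\ref{lm:obs} then rules out equidistribution.

Conversely, consider the arc of depth $n$ with $g_j=\ba(1/q)$ and $\psi_j=\vp_j$. If the degrees are at most $d$, it is $2d$-regular. Proposition~\ref{prop:cusp} gives (H1).

Let $\gamma$ be a $(D,R)$-link, with $R$ a power of $p$, and put $\beta_1=q\beta$, $\kappa_1=\kappa/q$. The condition at the real place says that $\alpha,\beta_1,\kappa_1,\delta$ have absolute value at most $R$. By \eqref{eq:W}, the condition at $p$ gives
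\[
\|\alpha+\kappa_1\vp_j\|\le R,\qquad\|\delta-\kappa_1\vp_i\|\le R,\qquad
\|\beta_1-\alpha\vp_i+\delta\vp_j-\kappa_1\vp_i\vp_j\|\le R/q .
\]
As $\vp_j$ is non-constant modulo $p$, the first inequality gives $|\kappa_1|_p\le R$. It follows that $|\alpha|_p,|\delta|_p,|\beta_1|_p\le R$ as well. So $R\alpha,R\beta_1,R\kappa_1,R\delta$ are integers of absolute value at most $R^2$, and
\[
(-R\kappa_1\vp_i+R\delta)\vp_j\equiv R\alpha\vp_i-R\beta_1\pmod{q\Z_p[T]} .
\]
The determinant of this relation is $R^2D\neq0$, whence $s_q(\vp_i,\vp_j)\le R^2$. This proves (H2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Consider the arc of depth $n$ with $g_j=\ba(y_j)$ and $\psi_j=\vp_j$. It is $d$-regular for a fixed $d$, and Proposition~\ref{prop:cusp} with $\xi=0$ gives (H1). Lemma~\ref{lm:nolink} gives (H2) for the pairs which are not related over $\Q_p$.

Suppose that $\vp_j=\eta\vp_i$, and let $\gamma$ be a $(D,R)$-link between $i$ and $j$. The implied constants below are independent of $n$. The upper right entry of $W_\gamma$ is
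\[
\beta+(\delta\eta-\alpha)\vp_i/q-\kappa\eta\vp_i^2/q^2 .
\]
Since $1,\vp_i,\vp_i^2$ are linearly independent, we get
\[
|\beta|_p\ll1,\qquad|\delta\eta-\alpha|_p\ll p^{-n},\qquad|\kappa|_p\ll p^{-2n}.
\]
The diagonal entries now give $|\alpha|_p,|\delta|_p\ll1$. Moreover, $\alpha\delta=D+\beta\kappa$ is non-zero for large $n$. The diagonal entries of $\ba(y_j)^{-1}\gamma\ba(y_i)$ have product $\alpha\delta$, so $|\alpha\delta|\le R^2$. Thus $\alpha$ and $\delta$ are non-zero rationals with bounded denominators and bounded product, and they lie in a finite set. As $\eta\notin\Q$, the quantity $|\delta\eta-\alpha|_p$ is bounded away from zero. This bounds $n$, and proves (H2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $\lambda_a$ be the probability measure on $X^r$ given by the time average in the statement. Theorem~\ref{thmC} holds for every sequence of heights in the stated range. It therefore holds uniformly for $y_1=\dots=y_r=e^{-t}$ with $\sqrt n\le t\le2\log q-\sqrt n$. Hence $q^{-1}\sum_a\lambda_a\to\mu_X^r$.

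Put $F_L(x)=L^{-1}\int_0^LF(x\,\ba(e^{-t}))\,dt$, where $\ba$ acts diagonally. Then $\lambda_a(F)=\lambda_a(F_L)+O(L/\log q)$, and so
\[
\limsup_{n\to\infty}\frac1q\sum_a\Big|\lambda_a(F)-\int F\Big|\le\int_{X^r}\Big|F_L-\int F\Big|\,d\mu_X^r .
\]
The geodesic flow on $X$ is mixing, so the diagonal flow on $X^r$ is ergodic. Thus the right hand side tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Put $m=n-k$, and consider the arc of depth $m$ given by
\[
g_j=\bu(\{\vp_j(a_0)/q\})\,\ba(1/q),\qquad\psi_j(T)=\frac{\vp_j(a_0+p^kT)-\vp_j(a_0)}{p^k}.
\]
Its measure projects to the law of the tuples in the statement. We have $\psi_j(0)=0$ and $\psi_j'(0)=\vp_j'(a_0)\neq0$, and restriction to a smaller disc creates no zeros. So the arc is $d$-regular for a fixed $d$. For large $n$ we have $m\ge2n/3$, so that $(m+1)\sqrt q/p^m\to0$. Hence Proposition~\ref{prop:cusp} gives (H1).

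Let $\gamma$ be a $(D,R)$-link and put $\kappa_1=\kappa/p^m$. The constant and linear terms of \eqref{eq:W} show that $\alpha,\beta,\delta,\kappa_1$ are bounded in $\Q_p$, independently of $n$. For large $n$ it follows that $|\alpha\delta|_p=|D|_p$, so $|\alpha|_p$ and $|\delta|_p$ are also bounded below. The upper right entry gives
\[
\|(\delta-\kappa_1\psi_i)\psi_j-\alpha\psi_i\|\ll p^{-m}.
\]
Therefore the coefficients of $T,T^2,T^3$ in $\psi_j$ and in the formal power series $\alpha\psi_i/(\delta-\kappa_1\psi_i)$ differ by elements of absolute value $O(p^{-m})$.

The Schwarzian of $c_1T+c_2T^2+c_3T^3+\cdots$ at $0$ is $6(c_3/c_1-c_2^2/c_1^2)$. It is unchanged when a M\"obius transformation is applied to the series. In both of our series the first three coefficients are bounded and the linear one is bounded below. Hence
\[
p^{-2k}\,|S\vp_j(a_0)-S\vp_i(a_0)|_p=|S\psi_j(0)-S\psi_i(0)|_p\ll p^{-m}.
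\]
This bounds $m-2k=n-3k$ from above. So (H2) holds, and Theorem~\ref{thm:crit} applies.
\end{proof}

\end{document}
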